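\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of the conformal removability of $\SLE_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

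\begin{abstract}
Kavvadias, Miller and Schoug proved that the range of an $\SLE_4$ curve is a.s.\ conformally removable. We give a short proof of their theorem which works directly with the Loewner equation. The conformal distortion on either side of the curve is controlled by the quadratic variation of a local martingale, and the martingales for the two sides are negatively correlated. Using the better side at each place and scale then allows a chaining argument of Jones--Smirnov type to go through. The only facts about $\SLE_4$ that we quote are its basic path properties and the H\"older and variation regularity of its trace.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}
\label{sec:intro}

Schramm \cite{S00} introduced the curves $\SLE_\kappa$, $\kappa>0$, in order to describe the scaling limits of interfaces in critical planar lattice models. Rohde and Schramm \cite{RS05} showed that they are simple exactly when $\kappa\le 4$. We are concerned here with the borderline value $\kappa=4$, where the curve avoids itself but forms extremely narrow bottlenecks.

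These simple curves can also be produced by conformal welding. Take two independent Liouville quantum gravity (LQG) wedges with parameter $\gamma=\sqrt\kappa$ and glue them by boundary length. Sheffield \cite{She16} for $\kappa<4$, and Holden and Powell \cite{HP21} for $\kappa=4$, showed that the gluing has a conformal realization whose seam is an $\SLE_\kappa$. To rule out other realizations it is enough to know that the seam is \emph{conformally removable}. A closed set $X\subseteq\C$ has this property if a homeomorphism of $\C$ cannot be conformal off $X$ without being conformal everywhere.

For $\kappa<4$ the curve bounds a H\"older domain \cite{RS05}, and its removability follows from a criterion of Jones and Smirnov \cite{JS00}. For $\kappa=4$ that criterion fails \cite{KMS21}. Partial results were obtained by McEnteggart, Miller and Qian \cite{MMQ21}, who proved uniqueness of the welding within a restricted class, and by Baverez \cite{B20}, who proved that the welding homeomorphism is $\log$-regular. The question, which was asked by Sheffield, was settled by Kavvadias, Miller and Schoug \cite[Theorem~1.1]{KMS22}.

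\begin{theorem}
\label{thm:main}
Let $\eta$ be an $\SLE_4$ in $\h$ from $0$ to $\infty$. Almost surely, every continuous injection $f\colon\h\to\C$ which is conformal on $\h\setminus\eta$ is conformal on $\h$. In particular, this holds for all homeomorphisms $f \colon \h\to\h$, and the range of $\eta$ is a.s.\ conformally removable.
\end{theorem}

To our knowledge, the proof in \cite{KMS22} is the only one which has been given. It surrounds every point of the curve, at many scales, by an annulus inside of which every strand of the curve can be crossed at a controlled cost. The crossings are constructed from the natural parameterization and critical LQG, and the near-independence of the scales comes from an exploration of level lines of the Gaussian free field. The resulting criterion has the merit of also applying to some non-simple $\SLE$ curves \cite{KMS23}.

Our purpose is to give a much shorter proof of Theorem~\ref{thm:main}, which uses none of these objects and needs no independence between scales. We will deduce it from the corresponding statement for Sobolev functions. Let us call $u\colon\h\to\R$ \emph{admissible} for $\eta$ if $u$ is continuous, $u\in W^{1,2}_\loc(\h\setminus\eta)$, and $\int_{A\setminus\eta}|\nabla u|^2<\infty$ for every compact $A\subseteq\h$.

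\begin{theorem}
\label{thm:sobolev}
Let $\eta$ be as in Theorem~\ref{thm:main}. Almost surely, every admissible function $u$ belongs to $W^{1,2}_\loc(\h)$ and satisfies $\nabla u=0$ a.e.\ on $\eta$.
\end{theorem}

We do not claim Theorem~\ref{thm:sobolev} as a new result: according to a recent preprint of Ntalampekos \cite{N26}, conformal and $W^{1,2}$ removability are equivalent for compact sets. We will not use this equivalence.

Let us describe the proof informally. We need to show that $u(L\cap\eta)$ has measure zero for a.e.\ line $L$ parallel to an axis. Map out an initial segment of $\eta$. A time interval $K$ then corresponds to two real intervals, one for each side of the curve. Let $\lambda^+(K)$ and $\lambda^-(K)$ record, on a logarithmic scale, how unevenly the midpoint of $K$ divides these two intervals. For a curve of dimension $3/2$, a chaining argument calls for a moment of this distortion of some order greater than $1/2$. However, $\lambda^+$ behaves like the time that a Brownian motion takes to hit a point, which only has moments of order less than $1/2$. Two observations let us get past this.

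First, a continuous function has the same boundary values on the two sides of $\eta$. Its oscillation on most of a time interval can therefore be estimated from whichever side is less distorted, and only the minimum of the two distortions matters. We bound $\lambda^+$ and $\lambda^-$ by the quadratic variations of two local martingales. The driving Brownian motion pushes these martingales in opposite directions, and this gives the minimum a moment of order $2/3$.

Second, we approximate $u(\eta(t))$ using time intervals which lie just \emph{after} $t$. Whether $L$ meets the curve is then decided by the past of the driving function, while the distortion is decided by its future increments. The two are exactly independent, so no joint estimate is needed.

Several of the ingredients are borrowed. Chaining averages over squares and integrating over lines is the method of \cite{JS00}, and both \cite{B20} and \cite{KMS22} exploit the two sides of the curve together. Ratios of adjacent lengths have been used to measure the distortion of a boundary correspondence since \cite{BA56}, and in a random setting in \cite{AJKS11}. Measuring oscillation after discarding a fixed fraction of an interval is an idea of John and Str\"omberg; see \cite{Str79}. Our martingales are built from the real part of the local martingale $\log(g_t(z)-W_t)$, whose imaginary part underlies the coupling of $\SLE_4$ with the free field \cite{SS13}. What is new, as far as we know, is the use of the two observations above.

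\subsection*{Outline and strategy}
Section~\ref{sec:prelim} lists the results that we quote and defines a summability condition for a simple curve. Section~\ref{sec:estimates} contains the joint moment bound for $\lambda^+$ and $\lambda^-$. In Section~\ref{sec:verify} we use it to check the summability condition for $\SLE_4$, and we deduce Theorems~\ref{thm:main} and~\ref{thm:sobolev}. Section~\ref{sec:removability}, which is deterministic and independent of Sections~\ref{sec:estimates} and~\ref{sec:verify}, shows that the condition implies removability.

\subsection*{Notation}
The upper half-plane is $\h$, and $\eta$ also denotes the range of the curve $\eta$. We write $|A|$ for the Lebesgue measure of $A\subseteq\R$. Unless stated otherwise, $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$. All time intervals are compact and have positive length. For such an interval $I$ and $n\ge0$, the family $\CD_n(I)$ consists of the $2^n$ intervals obtained by cutting $I$ into equal parts, and $\CD_n=\CD_n([1,2])$.

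\section{Preliminaries}
\label{sec:prelim}

\subsection{Sobolev functions}

We use the conformal invariance of the Dirichlet energy $\int|\nabla u|^2$, and the characterization of Sobolev functions by absolute continuity on lines \cite[Theorem~2.1.4]{Z89}. The latter says that a continuous function on an open set is in $W^{1,2}_\loc$ if and only if it is locally absolutely continuous on a.e.\ horizontal and a.e.\ vertical line and its partial derivatives are in $L^2_\loc$. We also need the following standard estimate, in which $w_Q$ is the average of $w$ over $Q$.

\begin{lemma}
\label{lem:squares}
If $Q'\subseteq Q$ are open squares with side lengths $\ell'\le\ell$ and $w\in W^{1,2}(Q)$, then
\[ |w_{Q'}-w_Q|^2\lesssim \big(1+\log(\ell/\ell')\big)\int_Q|\nabla w|^2 .\]
\end{lemma}
\begin{proof}
By \cite[Lemma~7.16]{GT01}, $|w(z)-w_Q|\lesssim\int_Q|\nabla w(\zeta)|\,|z-\zeta|^{-1}d^2\zeta$ for a.e.\ $z\in Q$. Let $z'$ be the center of $Q'$. The average of $|z-\zeta|^{-1}$ over $z\in Q'$ is $\lesssim(\ell'+|\zeta-z'|)^{-1}$, and the integral over $Q$ of the square of this function is $\lesssim 1+\log(\ell/\ell')$. The Cauchy--Schwarz inequality gives the result.
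\end{proof}

\subsection{The two sides of a simple curve}
\label{subsec:sides}

By a \emph{simple curve in $\h$ from $0$ to $\infty$} we mean a continuous injection $\eta \colon [0,\infty)\to\h\cup\{0\}$ with $\eta(0)=0$ and $|\eta(t)|\to\infty$. Given such a curve, let $F\colon\h\to\h\setminus\eta([0,5])$ be a conformal map which fixes $\infty$. Then $F$ extends continuously to $\R$, and the two sides of the slit give continuous, strictly monotone functions $x^-\le x^+$ on $[0,5]$ with
\[ F(x^-(t))=F(x^+(t))=\eta(t). \]
For an interval $K\subseteq[0,5]$ with first and second halves $K'$ and $K''$, and for an interval $I\subseteq[0,5]$, we set
\begin{equation}
\label{eq:def}
\lambda^\pm(K)=1+\left|\log\frac{|x^\pm(K')|}{|x^\pm(K'')|}\right|
\qquad\text{and}\qquad
S^\pm(I)=\sum_{n\ge0}2^{-7n/6}\sum_{K\in\CD_n(I)}\lambda^\pm(K)^{1/3}.
\end{equation}
These do not depend on the choice of $F$. For $J\in\CD_n$ with right endpoint $t_J$, let
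\[ J^*=[t_J,\,t_J+2|J|]\subseteq[1,4] \]
be the interval of twice the length which immediately follows $J$.

\begin{definition}
\label{def:good}
The curve $\eta$ is \emph{good} if
\begin{equation}
\label{eq:good}
\sum_{n\ge0}\Bigg(\sum_{J\in\CD_n}\diam(\eta(J))^{5/3}\,S^+(J^*)\,S^-(J^*)\Bigg)^{3/5}<\infty .
\end{equation}
\end{definition}

\subsection{$\SLE_4$}
\label{subsec:sle}

Let $B$ be a standard Brownian motion with filtration $(\CF_t)$, let $W=2B$, and let $(g_t)$ solve the Loewner equation $\partial_tg_t(z)=2/(g_t(z)-W_t)$ with $g_0(z)=z$. We quote the following two results.
\begin{enumerate}[(A)]
\item\label{it:rs} \cite[Theorems~5.1, 6.1 and~7.1]{RS05} There is a.s.\ a simple curve $\eta$ in $\h$ from $0$ to $\infty$ such that $g_t$ maps $\h\setminus\eta([0,t])$ conformally onto $\h$ for each $t$. This curve is the $\SLE_4$.
\item\label{it:ft} \cite[Corollaries~1.2 and~1.3]{FT17} There is a constant $\alpha>0$ such that a.s., on each compact time interval, $\eta$ is $\alpha$-H\"older continuous and has finite $p$-variation for every $p>3/2$.
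\end{enumerate}
Finite $p$-variation means that $\sum_i|\eta(t_{i+1})-\eta(t_i)|^p$ is bounded over all finite increasing sequences $(t_i)$ in the interval. Statement~(\ref{it:ft}) is a special case of a result which holds for all $\kappa\ne8$; see \cite{Lind08,Wer12} for earlier versions. It enters only through the next lemma.

\begin{lemma}
\label{lem:variation}
There is a constant $\epsilon>0$ such that a.s.\ $\sum_{J\in\CD_n}\diam(\eta(J))^{5/3}\le2^{-\epsilon n}$ for all large $n$.
\end{lemma}
\begin{proof}
Write $5/3=8/5+1/15$. Since $8/5>3/2$, the sums $\sum_{J\in\CD_n}\diam(\eta(J))^{8/5}$ are a.s.\ bounded in $n$. Also, $\max_{J\in\CD_n}\diam(\eta(J))^{1/15}=O(2^{-\alpha n/15})$ a.s. We can thus take $\epsilon=\alpha/16$.
\end{proof}

We next recall the description of the two sides of $\eta$ by Bessel processes; see \cite[Chapters~4 and~6]{Law05} for background. For $0\le s\le t$, let $x_t^-(s)\le W_t\le x_t^+(s)$ be the images under $g_t$ of the two sides of $\eta(s)$, and put
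\[ X_t^{s,\pm}=\pm\big(x_t^\pm(s)-W_t\big). \]
We take $F=g_5^{-1}$ in Section~\ref{subsec:sides}, so that $x^\pm=x_5^\pm$. The quantity $X_t^{s,\pm}$ is strictly decreasing in $s \in [0,t]$. The points $x_t^\pm(s)-W_s$ are the images of $0^\pm$ after time $t-s$ under the Loewner flow driven by $W_{s+\cdot}-W_s$. Therefore $X_t^{s,\pm}$ is determined by the increments of $B$ on $[s,t]$, it is continuous in $t$, it vanishes at $t=s$, and for $t>s$ it is positive and satisfies
\[ dX_t^{s,\pm}=\frac{2}{X_t^{s,\pm}}\,dt\mp2\,dB_t .\]
In other words, $X^{s,\pm}_{s+\cdot}/2$ is a two-dimensional Bessel process started from $0$. By It\^o's formula, for $s<s'$ we have
\begin{align}
d\log X_t^{s,\pm}&=\mp\frac{2}{X_t^{s,\pm}}\,dB_t &&(t>s),\label{eq:logX}\\
d\log\big(X_t^{s,\pm}-X_t^{s',\pm}\big)&=-\frac{2}{X_t^{s,\pm}X_t^{s',\pm}}\,dt &&(t>s').\label{eq:gap}
\end{align}

\section{Estimates for $\SLE_4$}
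\label{sec:estimates}

Throughout this section $\eta$ is an $\SLE_4$. Our goal is the following bound.

\begin{proposition}
\label{prop:moment}
For any two deterministic intervals $K^+,K^-\subseteq[0,5]$ we have
\[ \E\Big[\lambda^+(K^+)^{1/3}\,\lambda^-(K^-)^{1/3}\Big]\lesssim1 .\]
\end{proposition}

We first show that $\lambda^\pm$ is bounded by the quadratic variation of a local martingale, up to a light-tailed error. We then bound the two quadratic variations together.

\subsection{One side of the curve}

In this subsection we fix a sign $\pm$ and write $X^s=X^{s,\pm}$.

\begin{lemma}
\label{lem:drift}
Fix $0 \le s<s'$ and let $a=1/X^s$ and $b=1/X^{s'}$. Then $\Lambda^{s,s'}=2\int_{s'}^\infty a(b-a)\,dt$ satisfies $\E[\exp(\Lambda^{s,s'}/2)]\le6$.
\end{lemma}
\begin{proof}
For $t>s'$ the process $N=\log(b/a)$ is positive, and $dN=\pm2(b-a)\,dB$ by~\eqref{eq:logX}. The function $\phi(x)=2-\sum_{k\ge1}k^{-2}e^{-kx}$ on $(0,\infty)$ takes values in $[1/3,2]$ and satisfies $\phi''(x)=-1/(e^x-1)$. Fix $r>s'$ and let $\Lambda_t=2\int_r^ta(b-a)$ for $t\ge r$. Since $e^N-1=(b-a)/a$, the drift of $\phi(N)$ is
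\[ 2\phi''(N)(b-a)^2\,dt=-2a(b-a)\,dt=-d\Lambda .\]
Hence $e^{\Lambda/2}\phi(N)$ has drift $e^{\Lambda/2}(\phi(N)/2-1)\,d\Lambda\le0$. Being positive, it is a supermartingale, and so $\E[e^{\Lambda_t/2}]/3\le2$. Now let $t\uparrow\infty$ and $r\downarrow s'$.
\end{proof}

\begin{lemma}
\label{lem:one_side}
For each interval $K\subseteq[0,5]$ there are an adapted, locally bounded process $\theta\ge0$ and a random variable $\Xi \ge 0$ with $\E[\Xi^8]\lesssim1$ such that $M_t=\pm2\int_0^t\theta\,dB$ satisfies
\[ \inf_{t\ge0}M_t\ge-\Xi\qquad\text{and}\qquad\lambda^\pm(K)\le\Xi+\langle M\rangle_\infty .\]
\end{lemma}
\begin{proof}
\emph{Step 1. Setup.} Write $K=[t_0,t_2]$, let $t_1$ be its midpoint, and set
\[ a=1/X^{t_0},\qquad b=1/X^{t_1},\qquad c=1/X^{t_2}. \]
Then $a<b$ after time $t_1$ and $b<c$ after time $t_2$. We define
\[ \theta=a\,\one_{[t_1,t_2]}+(b-a)\,\one_{(t_2,\infty)},\qquad
Z=\log\frac{\max_{t\in[t_1,t_2]}X^{t_0}_t}{\min(X^{t_0}_{t_1},X^{t_1}_{t_2})},\qquad
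\Xi=1+2Z+\Lambda^{t_0,t_1}+\Lambda^{t_1,t_2}. \]
By Brownian scaling, the law of $Z$ does not depend on $K$. It has moments of all orders, since for $K=[0,2]$ it is bounded by a sum of terms $|\log Y|$, where $Y/2$ is the modulus of a planar Brownian motion at time $1$ or the maximum of that modulus over $[1,2]$. Together with Lemma~\ref{lem:drift}, this gives $\E[\Xi^8]\lesssim1$. As $X^{t_1}_{t_2}\le X^{t_0}_{t_2}$, we also have $|\log(X^{t_0}_{t_1}/X^{t_1}_{t_2})|\le Z$.

\emph{Step 2. Lower bound for $M$.} We have $M=0$ on $[0,t_1]$. For $t\in[t_1,t_2]$, \eqref{eq:logX} gives $M_t=\log(X^{t_0}_{t_1}/X^{t_0}_t)\ge-Z$. For $t\ge t_2$ it gives $M_t=M_{t_2}+N_t-N_{t_2}$, where $N=\log(X^{t_0}/X^{t_1})$. Since $N_t>0$ and $N_{t_2}\le Z$, we get $M\ge-2Z$ at all times.

\emph{Step 3. Upper bound for $\lambda^\pm(K)$.} The halves $K'$ and $K''$ of $K$ satisfy $|x^\pm(K')|=X^{t_0}_5-X^{t_1}_5$ and $|x^\pm(K'')|=X^{t_1}_5-X^{t_2}_5$. We integrate~\eqref{eq:gap}, using $X^{t_1}_{t_1}=X^{t_2}_{t_2}=0$, to get
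\[ \log|x^\pm(K')|=\log X^{t_0}_{t_1}-2\int_{t_1}^5ab\,dt,\qquad
\log|x^\pm(K'')|=\log X^{t_1}_{t_2}-2\int_{t_2}^5bc\,dt. \]
Subtracting, we obtain
\[ \lambda^\pm(K)\le1+Z+2\int_{t_1}^{t_2}ab\,dt+2\int_{t_2}^\infty b(c-a)\,dt. \]
Now insert the identities
\[ ab=a^2+a(b-a)\qquad\text{and}\qquad b(c-a)=(b-a)^2+a(b-a)+b(c-b). \]
The two squares contribute $2\int_0^\infty\theta^2dt=\langle M\rangle_\infty/2$, and the other terms contribute $\Lambda^{t_0,t_1}+\Lambda^{t_1,t_2}$.
\end{proof}

\subsection{Both sides of the curve}

A Brownian motion started from $h$ stays positive for time $\ell$ with probability at most $2h/\sqrt\ell$. The next lemma says that two bounds of this kind can be multiplied when the covariation is negative.

\begin{lemma}
\label{lem:product}
Let $M^+$ and $M^-$ be continuous local martingales started from $0$ such that $\langle M^+,M^-\rangle$ is non-increasing. For all $h,\ell_+,\ell_->0$ we have
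\[ \p\Big[\inf_{t \ge 0} M_t^\pm>-h\ \text{ and }\ h^2+\langle M^\pm\rangle_\infty\ge\ell_\pm\ \text{ for both signs}\Big]\le\frac{4h^2}{\sqrt{\ell_+\ell_-}} .\]
\end{lemma}
\begin{proof}
For each sign we define a process $Y=Y^\pm$, writing $M=M^\pm$ and $\ell=\ell_\pm$. If $\ell\le h^2$, let $Y\equiv1$. Otherwise, let $N$ be the process $h+M$ stopped when it leaves $(0,\sqrt\ell)$, and let
\[ Y=\frac{h^2+\langle N\rangle+N(2\sqrt\ell-N)}{\ell},\qquad\text{so that}\qquad dY=\frac{2(\sqrt\ell-N)}{\ell}\,dN .\]
In either case $Y\ge0$, $Y_0\le2h/\sqrt\ell$, and $Y-Y_0$ is the stochastic integral of a non-negative process against $M$. Moreover, $\liminf_{t\to\infty}Y_t\ge1$ on the event in the statement. Indeed, if $\ell>h^2$, then on this event $N$ is either stopped at $\sqrt\ell$, after which $Y\ge1$, or is never stopped, in which case $h^2+\langle N\rangle_\infty\ge\ell$.

The covariation $\langle Y^+,Y^-\rangle$ is non-increasing, so the non-negative process $Y^+Y^-$ is a supermartingale. By Fatou's lemma, the probability of the event is at most $Y^+_0Y^-_0$.
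\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Let $\theta^\pm$, $M^\pm$ and $\Xi^\pm$ be given by Lemma~\ref{lem:one_side} for the interval $K^\pm$ and the sign $\pm$. Then
\[ d\langle M^+,M^-\rangle=-4\,\theta^+\theta^-\,dt\le0. \]
Fix $\ell_+,\ell_-\ge1$ and take $h=(\ell_+\ell_-)^{1/20}\ge1$. If $\Xi^\pm<h$ and $\lambda^\pm(K^\pm)\ge\ell_\pm$ for both signs, then the event of Lemma~\ref{lem:product} occurs. Thus
\[ \p\big[\lambda^+(K^+)\ge\ell_+,\ \lambda^-(K^-)\ge\ell_-\big]
\le\p[\Xi^+\ge h]+\p[\Xi^-\ge h]+\frac{4h^2}{\sqrt{\ell_+\ell_-}}\lesssim(\ell_+\ell_-)^{-2/5}. \]
Since $\lambda^\pm\ge1$, we can sum over $\ell_+=2^j$ and $\ell_-=2^k$ to bound the expectation in the proposition by a constant times $\sum_{j,k\ge0}2^{(j+k)(1/3-2/5)}<\infty$.
\end{proof}

\section{$\SLE_4$ is a good curve}
\label{sec:verify}

\begin{proposition}
\label{prop:good}
An $\SLE_4$ curve $\eta$ is a.s.\ good in the sense of Definition~\ref{def:good}.
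\end{proposition}
\begin{proof}
Fix $n\ge0$ and $J\in\CD_n$, and write $d_J=\diam(\eta(J))$. Expanding the product and using Proposition~\ref{prop:moment}, we have
\begin{equation}
\label{eq:SS}
\E[S^+(J^*)S^-(J^*)]\lesssim\Big(\sum_{k\ge0}2^{-k/6}\Big)^2\lesssim1 .
\end{equation}
The random variable $S^+(J^*)S^-(J^*)$ is a function of the $X_5^{s,\pm}$ with $s\ge t_J$. These are determined by the increments of $B$ after time $t_J$, so $S^+(J^*)S^-(J^*)$ is independent of $\CF_{t_J}$.

With $\epsilon$ as in Lemma~\ref{lem:variation}, let $A_J$ be the event that the sum of $d_{J'}^{5/3}$ over all $J'\in\CD_n$ with $t_{J'}\le t_J$ is at most $2^{-\epsilon n}$. Then $\one_{A_J}d_J^{5/3}$ is $\CF_{t_J}$-measurable, and $\sum_{J\in\CD_n}\one_{A_J}d_J^{5/3}\le2^{-\epsilon n}$. By independence and~\eqref{eq:SS},
\[ V_n=\sum_{J\in\CD_n}\one_{A_J}\,d_J^{5/3}\,S^+(J^*)S^-(J^*)\qquad\text{satisfies}\qquad\E[V_n]\lesssim2^{-\epsilon n}. \]
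Jensen's inequality now shows that $\sum_nV_n^{3/5}$ has finite mean, so it is a.s.\ finite. By Lemma~\ref{lem:variation}, a.s.\ for all large $n$ the event $A_J$ occurs for every $J\in\CD_n$, and then $V_n^{3/5}$ is the $n$th term of~\eqref{eq:good}. The finitely many remaining terms are a.s.\ finite by~\eqref{eq:SS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
For each $k\in\Z$, the curve $t\mapsto2^{-k/2}\eta(2^kt)$ has the same law as $\eta$. By Proposition~\ref{prop:good}, a.s.\ all of these curves are good. On this event the conclusion follows from the deterministic Theorem~\ref{thm:removability} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on the event of Theorem~\ref{thm:sobolev}. Let $f\colon\h\to\C$ be a continuous injection which is conformal off $\eta$. For each compact $A\subseteq\h$, the integral $\int_{A\setminus\eta}|f'|^2$ is the area of $f(A\setminus\eta)$, which is finite. So the real and imaginary parts of $f$ are admissible. It follows that $f\in W^{1,2}_\loc(\h)$ and that $\partial f/\partial\bar z=0$ a.e., both on and off $\eta$. By Weyl's lemma $f$ is holomorphic on $\h$, and being injective it is conformal.

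Finally, let $f$ be a homeomorphism of $\C$ which is conformal off $\eta$. Applying the above to $f|_\h$ shows that $f$ is holomorphic on $\C\setminus\{0\}$. Since $f$ is continuous at $0$, it is conformal on $\C$.
\end{proof}

\section{Removability theorem}
\label{sec:removability}

\subsection{Setup and statement}
\label{subsec:setup}

\begin{theorem}
\label{thm:removability}
Let $\eta$ be a simple curve in $\h$ from $0$ to $\infty$ such that $t\mapsto2^{-k/2}\eta(2^kt)$ is good for every $k\in\Z$. Then every function $u$ which is admissible for $\eta$ belongs to $W^{1,2}_\loc(\h)$ and satisfies $\nabla u=0$ a.e.\ on $\eta$.
\end{theorem}

Fix $\eta$ and $u$ as in the theorem, let $F$ and $x^\pm$ be as in Section~\ref{subsec:sides}, and put $w=u\circ F$. The compact arc $\eta([1,4])$ is disjoint from the closed set $\R\cup\eta([5,\infty))$. As $F$ is continuous up to $\R$, we can choose $\rho>0$ so small that $F$ maps the closed rectangles
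\[ P^\pm=x^\pm([1,4])\times[0,\rho] \]
into $\h\setminus\eta([5,\infty))$. Their images are compact subsets of $\h$, and the images of their interiors avoid $\eta$. Hence $w$ is continuous on $P^\pm$, it has finite Dirichlet energy in the interior of $P^\pm$, and
\begin{equation}
\label{eq:trace}
w(x^+(t))=w(x^-(t))=u(\eta(t))\qquad\text{for all }t\in[1,4].
\end{equation}

Call an interval $I\subseteq[1,4]$ \emph{short} if $|x^+(I)|$ and $|x^-(I)|$ are at most $\rho$. For such $I$, let $Q^\pm(I)\subseteq P^\pm$ be the open square in $\h$ whose bottom side is $x^\pm(I)$, and let
\[ \CE(I)=\int_{Q^+(I)}|\nabla w|^2+\int_{Q^-(I)}|\nabla w|^2 .\]
For a fixed sign, nested intervals have nested squares, and intervals with disjoint interiors have disjoint squares.

\subsection{Main lemma}

The next lemma is where we choose between the two sides of the curve.

\begin{lemma}
\label{lem:main}
There is a universal constant $C_0$ with the following property. Let $I$ be a short interval with $S^\pm(I)<\infty$, and set
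\[ \omega(I)=C_0\big(S^+(I)S^-(I)\big)^{3/4}\CE(I)^{1/2}. \]
Then one of the two averages $w_{Q^+(I)}$ and $w_{Q^-(I)}$, which we denote by $m(I)$, satisfies
\[ \big|\{t\in I:|u(\eta(t))-m(I)|>\omega(I)\}\big|\le|I|/10 .\]
\end{lemma}
\begin{proof}
Choose the sign for which $S^\pm(I)$ is smaller, drop it from the notation, and let $m(I)=w_{Q(I)}$. Almost every $t\in I$ lies in a unique interval $I_n=I_n(t)\in\CD_n(I)$ for each $n$. By~\eqref{eq:trace} and the continuity of $w$, we have $w_{Q(I_n)}\to u(\eta(t))$. Since $I_{n+1}$ is a half of $I_n$, the definition~\eqref{eq:def} gives
\[ \frac{|x(I_n)|}{|x(I_{n+1})|}\le1+e^{\lambda(I_n)-1}\le e^{\lambda(I_n)}. \]
Lemma~\ref{lem:squares} and the Cauchy--Schwarz inequality therefore yield
\begin{equation}
\label{eq:inner}
|u(\eta(t))-m(I)|\lesssim\sum_{n\ge0}\big(\lambda(I_n)\CE(I_n)\big)^{1/2}\le\big(\Phi(t)\Psi(t)\big)^{1/2},
\end{equation}
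where
\[ \Phi(t)=\sum_{n\ge0}2^{-n/2}\lambda(I_n(t))\qquad\text{and}\qquad\Psi(t)=\sum_{n\ge0}2^{n/2}\CE(I_n(t)). \]
Using the subadditivity of $y\mapsto y^{1/3}$ for $\Phi$ and the disjointness of the squares for $\Psi$, we have
\begin{align*}
\frac1{|I|}\int_I\Phi(t)^{1/3}dt&\le\sum_{n\ge0}2^{-n/6}\,2^{-n}\sum_{K\in\CD_n(I)}\lambda(K)^{1/3}=S(I),\\
\frac1{|I|}\int_I\Psi(t)\,dt&=\sum_{n\ge0}2^{-n/2}\sum_{K\in\CD_n(I)}\CE(K)\le4\,\CE(I).
\end{align*}
By Markov's inequality, $\Phi\le(20\,S(I))^3$ and $\Psi\le80\,\CE(I)$ outside of a set of measure at most $|I|/10$. Our choice of sign ensures that $S(I)^{3/2}\le(S^+(I)S^-(I))^{3/4}$, so the lemma follows from~\eqref{eq:inner}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:removability}}

\emph{Step 1. Chaining.} Choose $n_0$ so that $J^*$ is short for all $J\in\CD=\bigcup_{n\ge n_0}\CD_n$. Since $\eta$ is good, $S^\pm(J^*)<\infty$ for these $J$. Write $m_J=m(J^*)$ and $\omega_J=\omega(J^*)$.

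Let $J\in\CD$ and let $J'$ be either half of $J$. The intervals $J^*$ and $(J')^*$ have lengths $2|J|$ and $|J|$, and they overlap in an interval of length at least $|J|/2$. Their exceptional sets from Lemma~\ref{lem:main} have total measure at most $3|J|/10$. Some point of the overlap thus lies outside of both, and so
\[ |m_J-m_{J'}|\le\omega_J+\omega_{J'} .\]
Now let $t\in[1,2]$ be arbitrary and choose nested intervals $J_n\in\CD_n$ which contain $t$. The squares $Q^\pm(J_n^*)$ shrink to the points $x^\pm(t)$. Whichever signs were chosen in Lemma~\ref{lem:main}, it follows from~\eqref{eq:trace} that $m_{J_n}\to u(\eta(t))$. Therefore
\begin{equation}
\label{eq:chain}
|u(\eta(t))-m_{J_n}|\le2\sum_{k\ge n}\omega_{J_k}\qquad\text{for all }n\ge n_0.
\end{equation}

\emph{Step 2. Summability on a typical line.} For a fixed sign and $n\ge n_0$, each point is in at most two of the squares $Q^\pm(J^*)$, $J\in\CD_n$. So $\sum_{J\in\CD_n}\CE(J^*)$ is bounded in $n$. By H\"older's inequality,
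\[ \sum_{J\in\CD_n}\diam(\eta(J))\,\omega_J^{4/5}\lesssim
\Bigg(\sum_{J\in\CD_n}\diam(\eta(J))^{5/3}S^+(J^*)S^-(J^*)\Bigg)^{3/5}\Bigg(\sum_{J\in\CD_n}\CE(J^*)\Bigg)^{2/5}, \]
and by~\eqref{eq:good} the right side is summable over $n\ge n_0$. For a line $L$, let $\CD[L]$ be the set of $J\in\CD$ such that $\eta(J)$ meets $L$. Then
\[ \int_0^\infty\sum_{J\in\CD[\R+iy]}\omega_J^{4/5}\,dy\le\sum_{J\in\CD}\diam(\eta(J))\,\omega_J^{4/5}<\infty .\]
Hence for a.e.\ horizontal line $L$ we have $\sum_{J\in\CD[L]}\omega_J^{4/5}<\infty$, and in particular
\begin{equation}
\label{eq:line}
\sum_{J\in\CD[L]}\omega_J<\infty .
\end{equation}

\emph{Step 3. The set $u(L\cap\eta)$ has measure zero.} Fix a line $L$ which satisfies~\eqref{eq:line}, and fix $n\ge n_0$. If $t\in[1,2]$ and $\eta(t)\in L$, then all of the intervals $J_k$ in~\eqref{eq:chain} belong to $\CD[L]$. The set $u(L\cap\eta([1,2]))$ is thus covered by the closed intervals with center $m_J$ and radius
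\[ 2\sum_{K\in\CD[L],\ K\subseteq J}\omega_K,\qquad\text{where }J\in\CD_n\cap\CD[L]. \]
The sum of their lengths is at most $4\sum_{K\in\CD[L],\,|K|\le2^{-n}}\omega_K$, which tends to $0$ as $n\to\infty$ by~\eqref{eq:line}. So $|u(L\cap\eta([1,2]))|=0$.

The same reasoning applies for each $k\in\Z$ to the good curve $2^{-k/2}\eta(2^k\,\cdot)$ and the function $u(2^{k/2}\,\cdot)$, which is admissible for it. Since the intervals $[2^k,2^{k+1}]$ cover $(0,\infty)$, we conclude that $|u(L\cap\eta)|=0$ for a.e.\ horizontal line $L\subseteq\h$.

\emph{Step 4. Absolute continuity on lines.} As $u$ is admissible, a.e.\ horizontal line $L\subseteq\h$ also has the following two properties: $u$ is locally absolutely continuous on $L\setminus\eta$, and $\one_{L\setminus\eta}|\partial_xu|$ is locally integrable on $L$. Let $[z_1,z_2]$ be a segment of such a line. By continuity, $u([z_1,z_2])$ contains the interval between $u(z_1)$ and $u(z_2)$. The part of this image which comes from $\eta$ has measure zero by Step~3. The image of each of the countably many components of $[z_1,z_2]\setminus\eta$ has length at most the integral of $|\partial_xu|$ over that component. Hence
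\[ |u(z_2)-u(z_1)|\le\int_{[z_1,z_2]\setminus\eta}|\partial_xu| .\]
It follows that $u$ is locally absolutely continuous on $L$ and that its derivative vanishes a.e.\ on $L\cap\eta$.

Steps 2--4 apply equally to vertical lines. Thus $u$ is locally absolutely continuous on a.e.\ horizontal and vertical line, and its partial derivatives vanish a.e.\ on $\eta$. By admissibility they are in $L^2_\loc(\h)$, and so $u\in W^{1,2}_\loc(\h)$. \qed

\end{document}
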